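\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\title[A leave-one-out proof of the Sampling Lemmas]{A leave-one-out proof of
the Sampling Lemmas for unbounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the First Sampling Lemma for unbounded kernels of
Fekete and Kunszenti-Kov\'acs (\cite{FKK}). It rests on the observation that a
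row which the optimal rectangle does not use can be deleted without changing
the optimal set of columns. This turns the bias of the sampled cut norm into a
telescoping sum, and replaces the sub-sampling, symmetrization and contraction
arguments of earlier work. The bounded case is not assumed, and the only result
quoted is the bounded differences inequality. The proof gives a two-sided error
of order $k^{-\frac12+\frac1{2p}+\eps}$ for every $p>1$, which contains the
original theorem with its explicit constants.

We then deduce the Second Sampling Lemma, with an error of order
$(\ln k)^{-\frac12}$ for every $p\geq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cut norm of Frieze and Kannan \cite{FK} measures a matrix by the largest
absolute value of the sum over a submatrix. Its analogue for kernels, that is,
for symmetric integrable functions on $[0,1]^2$, underlies the metric theory of
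dense graph limits. A basic fact of that theory is that the cut norm can be
read off from a small random sample. The difficulty in proving this is that the
best submatrix is chosen after the sample has been seen, and may exploit its
accidental features.

Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK} overcame this by a
second round of sampling, in which a few rows and columns nearly determine the
best submatrix. Concentration and a union bound then deal with the remaining
candidates. In this way Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi
\cite{BCLSV} proved their First Sampling Lemma: a $k$-sample of a bounded
kernel has the right cut norm up to $O(k^{-1/4})$. Their Second Sampling Lemma
places the sample within cut distance $O((\ln k)^{-1/2})$ of the kernel.

Fekete and Kunszenti-Kov\'acs \cite{FKK} extended both lemmas to kernels in
$L^p$, $p>2$. For the First Sampling Lemma, they estimate the mean of the
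sampled norm by truncating and quoting \cite{BCLSV}, and its fluctuations by a
version of Azuma's inequality that allows exceptional sets.

A different line of work uses probability in Banach spaces. Rudelson and
Vershynin \cite[Theorem 1.5]{RV} combine decoupling, symmetrization and
Talagrand's contraction principle. They obtain an additive error of order
$k^{-1/2}$, but lose a constant factor in front of the cut norm. Two recent
papers reach this order for related optimization problems without such a loss.
Bender and Krauthgamer \cite{BK} treat Max-Cut by a minimax argument,
symmetrization over a domain that depends on the sample, and contraction. Bei
and Wu \cite{BW} treat general multilinear objectives, among them the one-sided
cut norm of a matrix with zero diagonal. They use a comparison lemma,
symmetrization, vector contraction and repeated halving of the sample. The rate
$k^{-1/2}$ for the mean is therefore not claimed as new here.

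Our contribution is a simpler argument, Lemma \ref{le:rows}. We add the sampled
rows one at a time and compare consecutive optimizers. The only probabilistic
estimate this requires is the variance of an average of independent variables.
A single truncation and the ordinary bounded differences inequality then give
the upper and the lower bound of \cite{FKK} together.

Comparing an optimizer with its leave-one-out version is a familiar device in
learning theory \cite{BE}, and the removal of inactive constraints is familiar
in randomized geometric optimization \cite{GW}. We have not seen the
telescoping argument of Lemma \ref{le:rows} elsewhere. The other ingredients
are known, and are credited where they appear.

\section{Main results}

Let $k\geq2$ be an integer, let $X_1,X_2,\ldots$ be independent uniform points
of $[0,1]$, and put $X=(X_1,\ldots,X_k)$. We write $L^p_{sym}([0,1]^2)$ for the
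real symmetric functions in $L^p([0,1]^2)$. The \emph{sample} $\mc U_X$ of a
kernel $U$ is the $k\times k$ matrix with entries $U(X_i,X_j)$ for $i\neq j$
and with zeros on the diagonal. Likewise $\mc V_X$ and $\mc W_X$ are the
samples of $V$ and $W$. A matrix is identified with the step function on
$[0,1]^2$ that takes its entries as values on a uniform grid. The \emph{cut
norm} and the \emph{cut distance} are
\[
\cut{U}=\sup_{S,T\subseteq[0,1]}\left|\int_{S\times T}U\right|,
\qquad
\delta_\square(U,V)=\inf_\psi\cut{U-V\circ\psi}.
\]
Here $S$ and $T$ are measurable, $\psi$ runs over the measure preserving
bijections of $[0,1]$, and $(V\circ\psi)(x,y)=V(\psi(x),\psi(y))$.

\begin{theorem}[First Sampling Lemma]\label{thm:first}
Let $k\geq2$, $p>1$, $\phi>0$ and $U\in L^p_{sym}([0,1]^2)$. With probability
at least $1-3k^{-\phi p}$,
\begin{equation}\label{eq:first}
\Big|\cut{\mc U_X}-\cut U\Big|\leq
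11\,\|U\|_p\sqrt{\phi p\ln k}\;k^{-\frac12+\frac1{2p}+\phi}.
\end{equation}
\end{theorem}

This contains the main theorem of Fekete and Kunszenti-Kov\'acs, which we
record with its original constants.

\begin{cor}[{\cite[Theorem 2.1]{FKK}}]\label{cor:FKK}
Suppose that $k\geq2$, $p>2$ and $U\in L^p_{sym}([0,1]^2)$.
\begin{enumerate}
\item If $\phi>0$, then outside an event of probability at most $4k^{-\phi p}$,
\[
\cut{\mc U_X}-\cut U\leq\left(30\|U\|_p+6\sqrt{2\phi p}\,(\|U\|_1+2\|U\|_p)
\frac{\sqrt{\ln k}}{k^{\frac{p-3}{4p}-\phi}}\right)k^{-\frac14+\frac1{4p}}.
\]
\item If $1/p<\gamma<1/2$, then outside an event of probability at most
$4k^{1-\gamma p}$,
\[
\cut{\mc U_X}-\cut U\geq-\left(\cut U+6\sqrt{2(\gamma p-1)}\,
(\|U\|_1+2\|U\|_p)\right)k^{-\frac12+\gamma}\sqrt{\ln k}.
\]
\end{enumerate}
\end{cor}

The corresponding statement for the cut distance is the following.

\begin{theorem}[Second Sampling Lemma]\label{thm:second}
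Let $p\geq2$ and $0<\phi<\frac12-\frac1{2p}$. There is a constant $C_{p,\phi}$
such that for all $k\geq2$ and $U\in L^p_{sym}([0,1]^2)$, with probability at
least $1-4k^{-\phi p}$,
\[
\delta_\square(\mc U_X,U)\leq\frac{C_{p,\phi}\|U\|_p}{\sqrt{\ln k}}.
\]
\end{theorem}

\begin{cor}\label{cor:as}
If $U\in L^p_{sym}([0,1]^2)$ with $p>3$, then the $k$-samples of $U$ converge
to $U$ in the cut distance almost surely, however the samples for different $k$
are coupled.
\end{cor}

\begin{remark}
These two statements contain \cite[Theorem 2.3]{FKK}, where the order is
$(\ln k)^{-\frac12+\frac1{2p}}$, and \cite[Corollary 2.5]{FKK}, where $p>4$.
The vector valued results of \cite{FKK} are deduced there from the bounds of
Corollary \ref{cor:FKK}, and we do not revisit them.
\end{remark}

As in \cite{FKK}, we call the deviation of the sampled norm from a mean value
the ``dispersion'', and the difference between the mean and the true norm the
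``systematic error''. After the preliminaries, Section \ref{sect:dispersion}
treats the dispersion. Sections \ref{sect:lower} and \ref{sect:upper} bound the
systematic error from below and from above; the new argument is in the latter.
Section \ref{sect:proof} adds up the estimates, and Section \ref{sect:second}
proves Theorem \ref{thm:second} and Corollary \ref{cor:as}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $a^+=\max\{a,0\}$, and take all kernels to be
Borel functions. The cut norm makes sense for any $W\in L^1([0,1]^2)$,
symmetric or not. It is invariant under transposition and is at most $\|W\|_1$.
For an $\ell\times m$ matrix $A$ it equals
\[
\cut A=\frac1{\ell m}\max_{S\subseteq[\ell],\,T\subseteq[m]}
\Big|\sum_{i\in S,\,j\in T}A_{ij}\Big|,
\]
because a bilinear form on $[0,1]^\ell\times[0,1]^m$ takes its extreme values
at vertices.

Choosing the best $S$ for a given $T$ and a given sign, we get
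\begin{equation}\label{eq:dual}
\cut W=\sup_{t}\int_0^1\left(\int_0^1W(x,y)\,t(y)\,dy\right)^{+}dx,
\end{equation}
where $t$ runs over the functions $\pm\one_T$. Since $W$ is integrable, it is
enough to let $T$ be a finite union of intervals with rational endpoints. We
call these countably many functions $t$ the \emph{test functions}, and fix an
enumeration of them that begins with the zero function.

We shall use the bounded differences inequality in its usual form.

\begin{lemma}[McDiarmid \cite{McD}]\label{le:McD}
Let $F:[0,1]^k\to\R$ be measurable, and suppose that changing one coordinate
changes $F$ by at most $c$. Then for every $\eps\in(0,1)$, with probability at
least $1-\eps$,
\[
F(X)-\E F(X)\leq c\sqrt{\tfrac k2\ln(1/\eps)}.
\]
\end{lemma}

\section{First Sampling Lemma: The ``dispersion''}\label{sect:dispersion}

In the proof of \cite[Theorem 2.1]{FKK}, the kernel is truncated only to
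estimate the mean. Truncating at the outset disposes of the dispersion as well.

\begin{lemma}\label{le:dispersion}
Let $p>1$, let $U$ be a kernel with $\|U\|_p=1$, and let $\eps\in(0,1)$. Put
$\tau=(\sqrt k/\eps)^{1/p}$ and $V=U\one_{\{|U|\leq\tau\}}$. Then
$\|U-V\|_1\leq\eps\tau/\sqrt k$, and with probability at least $1-3\eps$,
\[
\Big|\cut{\mc U_X}-\E\cut{\mc V_X}\Big|\leq
\left(1+\sqrt{8\ln(1/\eps)}\right)\frac{\tau}{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Since $|U-V|\leq\tau^{1-p}|U|^p$, we have
\[
\E\|\mc U_X-\mc V_X\|_1\leq\|U-V\|_1\leq\tau^{1-p}=\eps\tau/\sqrt k.
\]
By Markov's inequality, $\cut{\mc U_X-\mc V_X}\leq\tau/\sqrt k$ with
probability at least $1-\eps$.

Changing one $X_i$ alters fewer than $2k$ entries of $\mc V_X$, each by at most
$2\tau$. So Lemma \ref{le:McD} applies to $\pm\cut{\mc V_X}$ with $c=4\tau/k$.
It shows that with probability at least $1-2\eps$, the norm $\cut{\mc V_X}$ is
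within $\tau\sqrt{8\ln(1/\eps)/k}$ of its mean.
\end{proof}

\section{The ``systematic error'' from below}\label{sect:lower}

This direction is the standard computation from \cite{BCLSV,FKK}.

\begin{lemma}\label{le:lower}
Every $U\in L^1_{sym}([0,1]^2)$ satisfies
$\E\cut{\mc U_X}\geq\frac{k-1}k\cut U$.
\end{lemma}

\begin{proof}
For measurable $S,T\subseteq[0,1]$,
\[
\E\cut{\mc U_X}\geq\frac1{k^2}\,
\E\Big|\sum_{i\neq j}\one_S(X_i)\one_T(X_j)U(X_i,X_j)\Big|
\geq\frac{k-1}k\left|\int_{S\times T}U\right|.\qedhere
\]
\end{proof}

\section{The ``systematic error'' from above}\label{sect:upper}

\subsection{Sampling the rows: leaving one out}

For $W\in L^2([0,1]^2)$, not necessarily symmetric, let
\[
W^{[m]}(x,y)=W(X_{\lceil mx\rceil},y)\qquad(0<x\leq1)
\]
be the function obtained by sampling $m$ rows and keeping all the columns. We
bound its cut norm on average over $m$, which is all that will be needed.

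\begin{lemma}\label{le:rows}
For every $W\in L^2([0,1]^2)$ and every integer $n\geq1$,
\[
\frac1n\sum_{m=1}^n\E\cut{W^{[m]}}\leq\cut W+\frac{2\|W\|_2}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
For a test function $t$, put
\[
f_i(t)=\int_0^1W(X_i,y)\,t(y)\,dy,\qquad \mu(t)=\E f_1(t),\qquad
H_m(t)=\sum_{i=1}^mf_i(t)^+.
\]
By \eqref{eq:dual}, $\cut{W^{[m]}}=\frac1m\sup_tH_m(t)$, and
$\E f_i(t)^+\leq\cut W$ for each fixed $t$. By monotone convergence, it
suffices to prove the bound with $t$ restricted to a finite initial segment of
the test functions. Let $t_m$ be the first maximizer of $H_m$ in this segment.
In particular $t_0=0$, as $H_0=0$.

We claim that for $m\geq1$,
\begin{equation}\label{eq:key}
f_m(t_m)^+\leq f_m(t_m)+f_m(t_{m-1})^+-f_m(t_{m-1}).
\end{equation}
This is clear if $f_m(t_m)\geq0$. If $f_m(t_m)<0$, then $H_{m-1}\leq H_m$ holds
with equality at $t_m$. Hence $t_m$ is also the first maximizer of $H_{m-1}$,
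so $t_m=t_{m-1}$ and \eqref{eq:key} is an equality.

We now take expectations in \eqref{eq:key}. As $t_{m-1}$ is independent of
$X_m$,
\[
\E\big[f_m(t_{m-1})^+-f_m(t_{m-1})\big]\leq\cut W-\E\mu(t_{m-1}).
\]
As $t_m$ is a symmetric function of $X_1,\ldots,X_m$,
\[
\E f_m(t_m)^+=\frac1m\,\E H_m(t_m)
\quad\text{and}\quad
\E f_m(t_m)=\E\,\frac1m\sum_{i=1}^mf_i(t_m)
\leq\E\mu(t_m)+\frac{\|W\|_2}{\sqrt m}.
\]
The last inequality holds because $|t_m|\leq1$ and, by Cauchy--Schwarz and the
formula for the variance of an average,
\[
\E\int_0^1\Big|\frac1m\sum_{i=1}^mW(X_i,y)-\int_0^1W(x,y)\,dx\Big|\,dy
\leq\frac{\|W\|_2}{\sqrt m}.
\]
Thus \eqref{eq:key} gives
\[
\frac1m\,\E\max_tH_m(t)\leq
\cut W+\frac{\|W\|_2}{\sqrt m}+\E\mu(t_m)-\E\mu(t_{m-1}).
\]
Sum over $m\in[n]$. The differences telescope to $\E\mu(t_n)\leq\|W\|_2$, and
$\sum_{m=1}^nm^{-1/2}\leq2\sqrt n-1$. Dividing by $n$ proves the lemma.
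\end{proof}

\subsection{Sampling both variables: disjoint blocks}

The rows and columns of $\mc U_X$ come from the same points. We separate them
by the classical device of averaging over off-diagonal blocks, which costs no
constant factor here. Then, as in \cite[Section 4]{RV}, we treat one variable
after the other.

\begin{prop}\label{prop:upper}
Every $U\in L^2_{sym}([0,1]^2)$ satisfies
$\E\cut{\mc U_X}\leq\cut U+6\|U\|_2/\sqrt k$.
\end{prop}

\begin{proof}
Let $n=\lfloor k/2\rfloor$, and let $Y_1,\ldots,Y_n$ be further independent
uniform points. For $\ell,m\in[n]$, let $B_{\ell,m}$ be the matrix
$(U(X_i,Y_j))_{i\in[\ell],\,j\in[m]}$.

Choose a pair of disjoint sets $I,J\subseteq[k]$ of sizes $\ell$ and $m$
uniformly at random. Each pair $(i,j)$ with $i\neq j$ lies in $I\times J$ with
probability $\frac{\ell m}{k(k-1)}$. Hence for all $S,T\subseteq[k]$,
\[
\frac1{k(k-1)}\sum_{\substack{i\in S,\,j\in T\\ i\neq j}}U(X_i,X_j)
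=\E_{I,J}\,\frac1{\ell m}\sum_{i\in S\cap I,\;j\in T\cap J}U(X_i,X_j).
\]
So $\frac k{k-1}\cut{\mc U_X}$ is at most the average cut norm of the
$I\times J$ blocks of $\mc U_X$. Every such block is distributed as
$B_{\ell,m}$, and therefore
$\frac k{k-1}\E\cut{\mc U_X}\leq\E\cut{B_{\ell,m}}$.

Now $B_{\ell,m}$ is obtained by sampling $m$ columns of $U^{[\ell]}$. We
average over $\ell$ and $m$ and apply Lemma \ref{le:rows} twice, first to the
transpose of $U^{[\ell]}$ with $X$ fixed, and then to $U$:
\begin{align*}
\frac k{k-1}\,\E\cut{\mc U_X}
&\leq\frac1{n^2}\sum_{\ell,m=1}^n\E\cut{B_{\ell,m}}\\
&\leq\frac1n\sum_{\ell=1}^n
\E\left[\cut{U^{[\ell]}}+\frac{2\|U^{[\ell]}\|_2}{\sqrt n}\right]
\leq\cut U+\frac{4\|U\|_2}{\sqrt n}.
\end{align*}
The last step also uses $\E\|U^{[\ell]}\|_2\leq
(\E\|U^{[\ell]}\|_2^2)^{1/2}=\|U\|_2$. Finally, $n\geq(k-1)/2$ gives
$\frac{k-1}k\cdot\frac4{\sqrt n}\leq\sqrt{32/k}<6/\sqrt k$.
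\end{proof}

\begin{remark}
For a bounded kernel, Proposition \ref{prop:upper} and Lemmas \ref{le:McD} and
\ref{le:lower} give an error of at most
$\big(6+\sqrt{8\ln(1/\eps)}\big)\|U\|_\infty/\sqrt k$ with probability at least
$1-2\eps$. So the order $k^{-1/4}$ obtained by sub-sampling is not sharp for a
fixed failure probability, a possibility raised in \cite[Section 6]{FKK}.
\end{remark}

\section{Proof of Theorem \ref{thm:first}}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The case $U=0$ is trivial, so by homogeneity let $\|U\|_p=1$. Put
$\eps=k^{-\phi p}$ and $L=\ln(1/\eps)=\phi p\ln k$. There is nothing to prove
unless $\eps<1/3$, and then $L>1$. Let $V$ and $\tau=k^{\frac1{2p}+\phi}$ be as
in Lemma \ref{le:dispersion}. Since $\cut V\leq\|V\|_2\leq\tau$, Lemma
\ref{le:lower} and Proposition \ref{prop:upper} show that $\E\cut{\mc V_X}$ is
within $6\tau/\sqrt k$ of $\cut V$. By Lemma \ref{le:dispersion}, with
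probability at least $1-3\eps$,
\begin{align*}
\Big|\cut{\mc U_X}-\cut U\Big|
&\leq\Big|\cut{\mc U_X}-\E\cut{\mc V_X}\Big|
+\Big|\E\cut{\mc V_X}-\cut V\Big|+\|V-U\|_1\\
&\leq\big(1+\sqrt{8L}+6+1\big)\frac\tau{\sqrt k}
\leq11\sqrt L\,\frac\tau{\sqrt k}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FKK}]
Since $11<12\sqrt2$, the right-hand side of \eqref{eq:first} is at most
\[
6\sqrt{2\phi p}\,(\|U\|_1+2\|U\|_p)\sqrt{\ln k}\;k^{-\frac12+\frac1p+\phi}.
\]
This is the second summand of the bound in (1), because
$-\frac14+\frac1{4p}-\frac{p-3}{4p}=-\frac12+\frac1p$. With
$\phi=\gamma-\frac1p$, it is the absolute value of the second summand in (2).
The first summands only weaken the two bounds.
\end{proof}

\section{Second Sampling Lemma}\label{sect:second}

We follow the scheme of \cite{BCLSV}: approximate $U$ by a step function, and
apply the First Sampling Lemma to the difference. The approximation is the
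greedy one of Frieze and Kannan \cite{FK}, run with a fixed step size as in
\cite{TTV}. We write $\lambda$ for Lebesgue measure. We use the standard fact
that two finite measurable partitions of $[0,1]$ whose corresponding classes
have equal measures are carried into each other, up to null sets, by a measure
preserving bijection.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Assume $\|U\|_p=1$, so that $\|U\|_2\leq1$. Put $r=\lceil\log_{16}k\rceil$,
$\eta=r^{-1/2}$ and $L=\phi p\ln k$.

Start with $W=0$. As long as $\cut{U-W}>\eta$, choose
$R=\pm\frac12(\one_{S\times T}+\one_{T\times S})$ with $\int(U-W)R>\eta$, and
replace $W$ by $W+\eta R$. Each step lowers $\|U-W\|_2^2$ by more than
$2\eta^2-\eta^2=1/r$, so there are at most $r-1$ steps. The final kernel $W$
satisfies $\cut{U-W}\leq\eta$ and $|W|\leq\sqrt r$. It is constant on the sets
$P_a\times P_b$ for a partition $P_1,\ldots,P_q$ of $[0,1]$ with
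$q\leq4^{r-1}\leq\sqrt k$. Since $\|U-W\|_p\leq2\sqrt r$, Theorem
\ref{thm:first} shows that with probability at least $1-3k^{-\phi p}$,
\begin{equation}\label{eq:remainder}
\cut{\mc U_X-\mc W_X}\leq\eta+22\sqrt{rL}\;k^{-\frac12+\frac1{2p}+\phi}.
\end{equation}

Let $Q_a$ be the union of the intervals $(\frac{i-1}k,\frac ik]$ with
$X_i\in P_a$, and let $\Delta=\sum_a|\lambda(Q_a)-\lambda(P_a)|$. As
$k\lambda(Q_a)$ is binomial,
$\E\Delta\leq\sum_a\sqrt{\lambda(P_a)/k}\leq\sqrt{q/k}\leq k^{-1/4}$. By Lemma
\ref{le:McD} with $c=2/k$, with probability at least $1-k^{-\phi p}$,
\begin{equation}\label{eq:classes}
\Delta\leq k^{-1/4}+\sqrt{2L/k}.
\end{equation}

Choose a measure preserving bijection $\psi$ that, for each $a$, maps a subset
of $Q_a$ of measure $\min\{\lambda(Q_a),\lambda(P_a)\}$ into $P_a$. These
subsets have total measure $1-\Delta/2$. Allowing for the zero diagonal,
$\mc W_X$ and $W\circ\psi$ agree outside a set of measure at most $\Delta+1/k$.
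Hence
\begin{align*}
\delta_\square(\mc U_X,U)
&\leq\cut{\mc U_X-\mc W_X}+\|\mc W_X-W\circ\psi\|_1+\cut{W-U}\\
&\leq\cut{\mc U_X-\mc W_X}+2\sqrt r\,(\Delta+1/k)+\eta.
\end{align*}
When \eqref{eq:remainder} and \eqref{eq:classes} both hold, this is at most
$2\eta+O_{p,\phi}(k^{-\beta}\ln k)$, where
$\beta=\min\{\frac14,\frac12-\frac1{2p}-\phi\}>0$. As
$\eta\leq\sqrt{\ln16/\ln k}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
For $p>3$ we can choose $\phi$ with $\frac1p<\phi<\frac12-\frac1{2p}$. The
failure probabilities $4k^{-\phi p}$ in Theorem \ref{thm:second} are then
summable, and the Borel--Cantelli lemma applies.
\end{proof}

\end{document}
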